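# How Small Can a Descriptor Be?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deutsch–Hayden descriptors give a local and complete account of a quantum network with $D^2-1$ real parameters, where $D$ is the Hilbert space dimension. This paper constructs smaller descriptions that remain local, complete and reversible under arbitrary Hamiltonian evolution. For $k$ systems of dimension $d$, about $(k-1)d^{2k-2}$ parameters replace $d^{2k}$. For $n$ qubits on a tree, $6\cdot 2^n$ parameters describe every connected region. Among descriptions that evolve by isometries of a compact space, as descriptors do, the construction is optimal on every interaction graph up to a factor $O(k)$. In particular, such a description of $n$ qubits needs $4^n/64$ parameters to determine all pair correlations. Finally, superdense coding gives the exact optimum for two parties, with no isometry assumption.

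## 1 Motivation

An entangled network can be described one system at a time. Deutsch and Hayden [1] showed this by attaching to each qubit its Heisenberg-picture observables, and Bédard [2] gives a step-by-step account. These *descriptors* are local, because a gate reads and changes only the descriptors of the qubits it touches. They are complete, because the descriptors of any set of qubits predict every measurement on that set.

They are also large. Bédard [3] proved them equivalent to the local states of Raymond-Robichaud [4] and counted their parameters: $4^n-1$ for $n$ qubits, against $2^{n+1}-2$ for the wave function. The status of the surplus has been debated [5, 6]. Other local formulations do not remove it. Slagle's gauge picture [7] links local wave functions by unitaries on the whole Hilbert space. Waegell's local wave functions need either a record of past interactions or the descriptors themselves, and he advocates a hybrid of the two pictures [8].

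How much of the surplus does locality require? The only earlier lower bound I know is the parameter count of the wave function [3]. This paper gives a hybrid description that is smaller than descriptors, together with a nearly matching lower bound. The answer depends on the interaction graph. If only connected regions need to be described, a chain of qubits costs order $2^n$, while a ring costs order $4^n$.

The general lower bound assumes a property called stability, which descriptors and the new descriptions share. Section 4 shows that this assumption cannot simply be removed.

## 2 A Question of Size

A *network* is a connected graph $G$ with $k\ge2$ sites. Site $v$ carries a Hilbert space of dimension $d_v\geq 2$. A *region* $I$ is a set of sites, with Hilbert space $\mathcal H_I$, dimension $d_I$ and reduced state $\rho_I$. The whole space $\mathcal H$ has dimension $D$. Operators are silently extended by identities.

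A *coupling* is a traceless Hermitian operator on one site, or a sum $\sum a\otimes b$ of products of such operators on the two ends of an edge. The Hamiltonian is any piecewise constant sum of couplings, $H(t)=\sum_J h_J(t)$, where $J$ runs over sites and edges. Circuits of one- and two-site gates are a special case. The state $\psi$ starts at $|0\rangle$.

The couplings inside a connected region $S$ generate $\mathfrak{su}(\mathcal H_S)$. Indeed, when a new site is attached by an edge, commutators with the simple algebra $\mathfrak{su}(\mathcal H_S)$ turn $a\otimes b$ into $X\otimes b$ for every traceless $X$. In particular, every pure state can be reached.

### Local Descriptions

**Definition 1.** A *local description* assigns to each site $v$ a manifold $X_v$ with an initial point. To each coupling $h$ on $J$ it assigns a smooth vector field $V_h$ on $\prod_{v\in J}X_v$, linear in $h$. The tuple $x=(x_v)$ evolves, for all times, by
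$$\dot x=\sum_J V_{h_J(t)}(x).$$
The description is *complete for $I$* if $\rho_I$ is a fixed smooth function of $(x_v)_{v\in I}$. Completeness for the whole network is always assumed.

A coupling thus involves only the sites it touches, and $-h$ undoes $h$. The reachable tuples form an orbit $M$ of a family of vector fields. By the orbit theorem [9], $M$ is an immersed submanifold to which these fields are tangent.

The *size* of the description is $\dim M$, as in [3]. The state defines a submersion $\psi$ from $M$ onto the projective space of $\mathcal H$, so
$$\dim M\ge 2D-2. \tag{1}$$

**Definition 2.** A local description is *stable* if $M$ is compact and has a Riemannian metric that every evolution preserves.

In a stable description, small differences between descriptions are never amplified. Descriptors are stable. So is any description that depends only on the total evolution operator, because the compact group $SU(D)$ then acts transitively on $M$. A stable description may also remember more of its history than that operator does.

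### The Main Result

For distinct sites $u,v$, let $K(u,v)$ be the component of $G-u$ that contains $v$, and put
$$N_{uv}=\min\{d_{K(u,v)},\,d_{K(v,u)}\}.$$
Let $P$ be a set of pairs of sites that includes all edges. Call a region *$P$-connected* if it is connected in the graph with edge set $P$. Taking all pairs gives all regions, and taking only the edges gives the connected regions.

**Theorem 1.** Let $\theta=\max\{\sqrt D,\ \max_{\{u,v\}\in P}N_{uv}\}$.

1. Some stable local description of size at most $(2k+2)\theta^2$ is complete for every $P$-connected region.
2. Every stable local description that is complete for the pairs in $P$ has size at least $\theta^2/16$.

The table gives sharper bounds in particular cases, all proved below. Starred lower bounds hold without stability. In every row, descriptors have size $D^2-1$.

| Network | Regions | Lower bound | Size achieved, at most |
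|---|---|---|---|
| $k$ sites of dimension $d$, any graph | all | $d^{2k-2}/16$ | $(k-1)d^{2k-2}+2d^k$ |
| $n$ qubits on a chain | all | $4^n/64$ | $4^n/3+2^{n+1}$ |
| $n$ qubits on a tree | connected | $2^{n+1}-2$ (∗) | $6\cdot2^n$ |
| $n$ qubits on a ring | connected | $4^n/64$ | $4^n-1$ |
| two sites, $d_A\ge d_B$ | all | $2D+d_B^2-3$ (∗) | $2D+d_B^2-3$ |

## 3 Tracking Less

The construction combines descriptors with the interaction picture. A site keeps a Schrödinger state from which the evolution of the other sites has been undone. The other sites keep descriptors for that undone evolution, and these act on a smaller Hilbert space.

### Pruned Networks

For a region $K$, let $U_K(t)$ be the unitary generated by only those couplings that lie inside $K$. The *pruned descriptor* of a site $v\in K$ is the linear map
$$q_v^K(O)=U_K^\dagger\, O\,U_K ,$$
where $O$ acts on $v$. It is the ordinary descriptor of $v$ in the subnetwork $K$.

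A coupling that misses $v$, or is not inside $K$, leaves $q_v^K$ unchanged. Under a coupling $h=\sum a\otimes b$ on an edge $vu$ inside $K$,
$$\dot q_v^K(O)=i\sum q_v^K([a,O])\,q_u^K(b). \tag{2}$$
Here and below, a one-site coupling is handled by omitting the factors that involve $b$.

### What Each Site Holds

Let each site $v$ *forget* a set $F_v$, which is either empty or one component of $G-v$. Call the choice *admissible* if no edge $uv$ has both $u\in F_v$ and $v\in F_u$.

The other components of $G-v$ are *kept* at $v$. Let $\mathcal K$ be the family of regions kept at some site. Let $A_v$ be the complement of $F_v$, which is a connected region containing $v$. Put
$$W_v=\bigotimes_{K\text{ kept at }v}U_K .$$

Site $v$ holds three things:

- the state $\tau_v=W_v^\dagger\,\rho_{A_v}W_v$;
- the pruned descriptor $q_v^K$, for each $K\in\mathcal K$ containing $v$;
- the map $\Theta_v^K(O)=U_K^\dagger W_v\,O\,W_v^\dagger U_K$ on operators $O$ of $A_v$, for each $K\in\mathcal K$ containing $A_v$.

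The map $\Theta_v^K$ will let $v$ exchange information with a neighbour that it has forgotten.

**Theorem 2.** For every admissible choice, these data form a stable local description of size at most
$$2D-2+\sum_{K\in\mathcal K}(d_K^2-1). \tag{3}$$
It is complete for every region $I$ that contains a site $v$ with $I\cap F_v=\emptyset$.

### Locality and Completeness

*Proof.* The equations of motion are linear in the Hamiltonian, so consider one coupling $h$ at a time. The pruned descriptors obey (2). For $\tau_v$ and $\Theta_v^K$ there are three cases.

*The coupling misses $v$.* Its support lies in $A_v\setminus\{v\}$ or in $F_v$. In the first case it drives $W_v$, $U_K$ and $\rho_{A_v}$ by the same unitary, which cancels in $\tau_v$ and $\Theta_v^K$. In the second case it leaves $W_v$ and $\rho_{A_v}$ fixed and commutes with $W_vOW_v^\dagger$. Either way, the data of $v$ do not change.

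*The coupling touches $v$ and lies in $A_v$.* Now $W_v$ is constant. If the coupling is on an edge $vu$, the component $K(v,u)$ is kept, so
$$\tilde h:=W_v^\dagger hW_v=\sum a\otimes q_u^{K(v,u)}(b)$$
can be computed from the data of $u$. For a one-site coupling, $\tilde h=h$. The equations are
$$\dot\tau_v=-i[\tilde h,\tau_v],\qquad \dot\Theta_v^K(O)=i\,\Theta_v^K([\tilde h,O]).$$

*The coupling joins $v$ to a site $u\in F_v$.* Again $W_v$ is constant, and it commutes with $a$. If $u\notin K$, then $\Theta_v^K$ is constant. If $u\in K$, then
$$\dot\Theta_v^K(O)=i\sum\Theta_v^K([a,O])\,q_u^K(b).$$
By admissibility, $L=K(u,v)$ is kept at $u$. It contains $A_v$, because $A_v$ is connected and avoids $u$. Hence
$$
\frac{d}{dt}\operatorname{tr}(\tau_vO)
=i\sum\langle\psi|\,W_v[a,O]W_v^\dagger\otimes b\,|\psi\rangle
=i\sum\operatorname{tr}\!\big[\tau_u\big(\Theta_v^{L}([a,O])\otimes b\big)\big].
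$$

In every case, the right-hand sides are polynomials in the data of the sites that $h$ touches. This proves locality, with each $X_v$ a vector space of matrices and linear maps.

For completeness, let $v\in I\subseteq A_v$, and let $O_j$ act on site $j$. Then
$$\Big\langle\bigotimes_{j\in I}O_j\Big\rangle=\operatorname{tr}\Big[\tau_v\,O_v\prod_{j\in I\setminus\{v\}}q_j^{K(v,j)}(O_j)\Big]. \tag{4}$$
These expectations determine $\rho_I$.

To see that the whole network is such a region, observe that
$$u\in F_v\ \text{ and }\ v\notin F_u\quad\Longrightarrow\quad F_u\subsetneq F_v. \tag{5}$$
Indeed, $F_u\cup\{u\}$ is then connected and avoids $v$, so it lies in $F_v$. A nonempty $F_v$ contains a neighbour $u$ of $v$, and admissibility lets (5) apply. So a smallest $F_v$ is empty.

All the data are smooth functions of $\psi$ and the unitaries $(U_K)_{K\in\mathcal K}$, which gives (3).

Finally, the couplings generate a connected subgroup $\Gamma$ of $SU(D)\times\prod_{K\in\mathcal K}SU(d_K)$. Its Lie algebra projects onto each simple factor, so it is semisimple and $\Gamma$ is compact. The flows make $\Gamma$ act transitively on $M$. Thus $M$ is compact, and averaging any metric over $\Gamma$ proves stability. ∎

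**Example 1 (any graph).** Take $k$ sites of dimension $d$, and a site $v_0$ whose removal leaves $G$ connected. Let $v_0$ forget all other sites, and let no other site forget anything. The description is complete for every region. Each $v\ne v_0$ contributes at most $d^{2k-2}-1$ to (3), so the size is below $(k-1)d^{2k-2}+2d^k$. For fixed $k$ and large $d$, this improves on descriptors by a factor of about $d^2/(k-1)$.

**Example 2 (a chain).** Let each of $n$ qubits forget the qubits on its right. The description is complete for every region, since the rightmost site of the region serves as $v$. The kept regions are the proper initial segments, so the size is below $4^n/3+2^{n+1}$.

**Example 3 (a tree).** Root a tree of $n$ qubits at a centroid, so that every other subtree has at most $n/2$ sites. Let each non-root site forget the component that contains the root. A connected region is then described using its site nearest the root.

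The kept regions are the subtrees below the root. Subtrees with the same number $s$ of sites are disjoint, so there are at most $n/s\le 2+n-2s$ of them. With $j=n-2s$,
$$\sum_{K\in\mathcal K}d_K^2\le 2^n\sum_{j\ge0,\ j\equiv n\ (\mathrm{mod}\ 2)}(2+j)2^{-j}\le\frac{32}{9}\,2^n .$$
The size is therefore below $6\cdot2^n$, about three times that of the wave function. This parameter count resembles that of tree tensor networks [10].

### Proof of Theorem 1, Part 1

Since $\theta\ge\sqrt D$, at most one component of $G-v$ has dimension greater than $\theta$. Let $F_v$ be that component if it exists, and empty otherwise. This choice is admissible, because $N_{uv}\le\theta$ on every edge.

Let $I$ be $P$-connected, and choose $v\in I$ with $F_v$ smallest. Suppose that $I$ meets $F_v$. Then some pair $\{z,u\}\in P$ inside $I$ has $z\in A_v$ and $u\in F_v$.

The component $K(z,u)$ contains $F_v$, so its dimension exceeds $\theta$. Since $N_{zu}\le\theta$, the component $K(u,z)$ is kept at $u$. It contains $A_v$, so $v\notin F_u$. Now (5) contradicts the choice of $v$. Hence $I\cap F_v=\emptyset$, and Theorem 2 gives completeness for $I$.

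The components kept at one site satisfy $d_K\le\theta$ and $\sum\ln d_K\le2\ln\theta$. As $x^2/\ln x$ increases for $x\ge2$, they satisfy $\sum d_K^2\le2\theta^2$. So (3) is at most $2D+2k\theta^2\le(2k+2)\theta^2$. ∎

## 4 Smaller Still?

In a small description, many processes must bring the description back to where it started. We will use such processes to find a change of state that is invisible in the descriptions of $u$ and $v$, although it alters their correlations.

### Large Subalgebras

Statements like the next lemma are classical in the theory of transformation groups [11]. A direct proof is included to obtain explicit constants. For a subspace $B$, the algebra $\mathfrak{su}(B)$ is taken to act as zero on $B^\perp$.

**Lemma 3.** A subalgebra $\mathfrak h\subseteq\mathfrak{su}(N)$ of codimension $\mu<N^2/4$ contains $\mathfrak{su}(B)$ for some subspace $B$ with $\dim B\ge N-\mu/N$.

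*Proof.* First let $\mathfrak f\subseteq\mathfrak u(p)$ be irreducible, contain the scalars, and have codimension $\nu>0$. We show that $\nu\ge p^2/4$.

Choose a Hilbert–Schmidt orthonormal basis $\{e_j\}\cup\{f_\alpha\}$ of the Hermitian matrices such that the $ie_j$ span $\mathfrak f$. The span of the $f_\alpha$ is invariant under $\mathfrak f$, so Schur's lemma gives $\sum f_\alpha^2=(\nu/p)\mathbb 1$.

Put $X=f_1$, which is traceless. Summing over the whole basis gives
$$\sum_j\|[e_j,X]\|^2+\sum_\alpha\|[f_\alpha,X]\|^2=2p .$$
Each $[e_j,X]$ lies in the complex span of the $f_\alpha$. Hence
$$\sum_j\|[e_j,X]\|^2=\sum_{j,\alpha}\big|\operatorname{tr}(e_j[X,f_\alpha])\big|^2\le\sum_\alpha\|[f_\alpha,X]\|^2\le4\sum_\alpha\|f_\alpha X\|^2=\frac{4\nu}{p}.$$
Thus $2p\le8\nu/p$, as claimed.

Now adjoin the scalars to $\mathfrak h$, obtaining $\hat{\mathfrak h}$ of dimension $N^2-\mu$. Split $\mathbb C^N$ into orthogonal irreducible subspaces. Let $B$ be a largest one, with dimension $p=N-r$. Then $N^2-\mu\le Np$, so $r\le\mu/N<N/4$.

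The restriction of $\hat{\mathfrak h}$ to $B$ has dimension at least $N^2-\mu-r^2$. Its codimension in $\mathfrak u(B)$ is therefore at most $\mu-2pr<p^2/4$. By the first part, it equals $\mathfrak u(B)$.

The elements of $\hat{\mathfrak h}$ that vanish on $B^\perp$ now form an ideal of $\mathfrak u(B)$. Its dimension is at least $N^2-\mu-r^2>1$, so it contains $\mathfrak{su}(B)$. ∎

### One Pair Is Enough

**Theorem 4.** A stable local description that is complete for a pair $\{u,v\}$ has size at least $N_{uv}^2/16$.

Together with (1), this proves part 2 of Theorem 1.

*Proof.* Suppose that the size $m$ is less than $N_{uv}^2/16$. Write $K_u=K(u,v)$ and $K_v=K(v,u)$, and let $A\ni u$ and $C\ni v$ be their respective complements.

A path from any third site to $\{u,v\}$ reaches one of the two sites first. So $K_u\cup K_v$ is the whole network, and $A$ and $C$ are disjoint. Since $m\ge D$ by (1),
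$$d_A^2,\ d_C^2\ \le\ D^2/N_{uv}^2\ <\ D/16. \tag{6}$$

*Step 1: three large subspaces.* Let $\mathfrak l$ be the Lie algebra generated by the $V_h$ on $M$. By stability, it lies in the Lie algebra of the compact isometry group of $M$. Every ideal of $\mathfrak l$ therefore has a complementary ideal.

The flow of $V_h$ acts on $\psi$ by $e^{-iht}$. Taking brackets, with the sign convention for left actions, gives a surjective homomorphism $\varphi:\mathfrak l\to\mathfrak{su}(D)$. The flow of $\ell\in\mathfrak l$ acts on $\psi$ by $e^{t\varphi(\ell)}$. Split
$$\mathfrak l=\mathfrak g\oplus\mathfrak n,\qquad \mathfrak n=\ker\varphi,\qquad \mathfrak g\cong\mathfrak{su}(D).$$
The ideal $\mathfrak g$ integrates to an action of $SU(D)$ on $M$. This action commutes with $\mathfrak n$ and induces the usual action on $\psi$.

Fix $x\in M$. Let $\mathfrak h\subseteq\mathfrak{su}(D)$ be the image under $\varphi$ of the elements of $\mathfrak g$ that vanish at $x$.

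Let $\mathfrak l_u\subseteq\mathfrak l$ be generated by the couplings inside $K_u$. Its flows preserve $x_u$, and $\varphi(\mathfrak l_u)=\mathfrak{su}(\mathcal H_{K_u})$. Let $\mathfrak k_u$ be the image under $\varphi$ of those elements of $\mathfrak l_u$ whose $\mathfrak n$-component vanishes at $x$. Define $\mathfrak l_v$ and $\mathfrak k_v$ likewise.

Vanishing at a point imposes at most $m$ linear conditions. So $\mathfrak h$, $\mathfrak k_u$ and $\mathfrak k_v$ are subalgebras of codimension at most $m$ in $\mathfrak{su}(D)$, $\mathfrak{su}(\mathcal H_{K_u})$ and $\mathfrak{su}(\mathcal H_{K_v})$, respectively. By Lemma 3, they contain $\mathfrak{su}(B_0)$, $\mathfrak{su}(B_u)$ and $\mathfrak{su}(B_v)$, where each subspace has more than $15/16$ of the full dimension. In particular,
$$\mathcal S=(\mathcal H_A\otimes B_u)\cap(B_v\otimes\mathcal H_C)$$
has dimension greater than $7D/8$.

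*Step 2: a vector $w$ and a state $\psi'$.* Let $X$ and $Z$ be the shift and clock matrices of a site. Their commutator is invertible. Put $O=Z_u\otimes Z_v$. For any operators $a$ on $A$ and $c$ on $C$,
$$[X_u,[X_v,\,O-a-c]]=[X_u,Z_u]\otimes[X_v,Z_v].$$
The right side is invertible, and a commutator at most doubles rank. So $O-a-c$ has rank at least $D/4$.

By (6), the algebraic set of triples $(a,c,w)$ with $(O-a-c)w=0$ has complex dimension at most
$$d_A^2+d_C^2+3D/4<7D/8 .$$
Its projection to the $w$-coordinate has no larger dimension. The product vectors across $A|K_u$, and those across $C|K_v$, form sets of dimension at most $D/2+1<7D/8$.

We can therefore choose $w\in\mathcal S$ that is entangled across both cuts and satisfies
$$Ow\notin Y:=Y_u+Y_v,$$
where $Y_u=\{aw: a\text{ acts on }A\}$ and $Y_v=\{cw:c\text{ acts on }C\}$. By (6), $\dim Y<D/8$. Choose a unit vector $\psi'\perp Y$ with
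$$\langle\psi'|O|w\rangle\ne0. \tag{7}$$

We have $Y_u=\mathcal H_A\otimes S_u$, where $S_u\subseteq B_u$ is the support of $w$ on $K_u$. Since $\dim S_u\ge2$, some $\xi_u\in\mathfrak{su}(S_u)\subseteq\mathfrak k_u$ is invertible on $S_u$. As an operator on $\mathcal H$, it has range $Y_u$. Choose $\xi_v\in\mathfrak k_v$ with range $Y_v$ in the same way.

*Step 3: two processes that return to their starting point.* The algebra $\mathfrak{su}(B_0)$ fixes the ray $\psi(x)$, so $\psi(x)\perp B_0$. Since $\dim Y<\dim B_0$, some $g\in SU(D)$ sends the ray $\psi(x)$ to $\psi'$ and satisfies $gB_0\supseteq Y$. Put $x'=gx$.

Take $\ell_u\in\mathfrak l_u$ with $\varphi(\ell_u)=\xi_u$ whose $\mathfrak n$-component vanishes at $x$. That component also vanishes at $x'$, because $g$ commutes with $\mathfrak n$. The $\mathfrak g$-component vanishes at $x'$ because
$$\xi_u\in\mathfrak{su}(gB_0)\subseteq g\,\mathfrak h\,g^{-1}.$$
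Hence $\ell_u(x')=0$. Likewise, there is $\ell_v\in\mathfrak l_v$ with $\varphi(\ell_v)=\xi_v$ and $\ell_v(x')=0$.

*Step 4: an invisible change.* Identify the tangent space to projective space at $\psi'$ with $\psi'^\perp$. Let $s:\psi'^\perp\to T_{x'}M$ be the inverse of $d\psi$ on the orthogonal complement of $\ker d\psi$.

The flow $\gamma_t$ of $\ell_u$ is an isometry that fixes $x'$. It preserves $\ker d\psi$, and hence its orthogonal complement. Since $\xi_u\psi'=0$, this gives
$$d\gamma_t\circ s=s\circ e^{t\xi_u}.$$
The flow also preserves $x_u$, so $dx_u\circ s\circ e^{t\xi_u}=dx_u\circ s$. Differentiating at $t=0$ shows that $dx_u\circ s$ vanishes on $Y_u$. Likewise, $dx_v\circ s$ vanishes on $Y_v$.

Both $w$ and $iw$ lie in $Y_u\cap Y_v$. Completeness for $\{u,v\}$ now forces $\rho_{uv}$ to be stationary along $s(w)$ and $s(iw)$. That is,
$$\operatorname{tr}_{\overline{uv}}\big(|y\rangle\langle\psi'|+|\psi'\rangle\langle y|\big)=0\qquad\text{for } y=w,\ iw,$$
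where the trace is over all other sites. Combining the two equations gives $\operatorname{tr}_{\overline{uv}}|w\rangle\langle\psi'|=0$, which contradicts (7). ∎

Every connected graph has two sites whose separate removals leave it connected, namely two leaves of a spanning tree. If all sites have dimension $d$, this pair has $N_{uv}=d^{k-1}$. Completeness for all pairs therefore costs at least $d^{2k-2}/16$, which is $4^n/64$ for qubits. On a ring, any two neighbours form such a pair. This proves the unstarred lower bounds in the table.

### Is Stability Needed?

It is needed for three sites.

**Example 4.** Take a triangle of sites of dimension $d$. Let $u_v=U_{\{v\}}$ and $\phi=(u_1\otimes u_2\otimes u_3)^\dagger\psi$. Each edge $e=\{j,l\}$ accumulates its own contribution to the change in $\phi$:
$$\dot y_e=-i\,(u_j\otimes u_l)^\dagger h_e\,(u_j\otimes u_l)\,\phi,\qquad y_e(0)=0.$$
Then $\phi=|0\rangle+y_{12}+y_{13}+y_{23}$.

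Let site $v$ hold $u_v$, $\rho_v$ and the two vectors $y_e$ with $v\in e$. Any two sites together hold all three $y_e$. They can therefore compute $\phi$, their joint state, and the derivatives of their own data under a coupling between them. The third site's data stay fixed. A one-site coupling changes only $u_v$ and $\rho_v$.

This is a local description, complete for every region, of size at most $6d^3+3d^2$. It is optimal up to a constant factor by (1). For large $d$ its size is below $d^4/16$, so by Theorem 4 it is not stable.

## 5 Superdense Coding, Once More

Superdense coding [12] rests on the fact that a one-sided operation on a maximally entangled pair can be mimicked from the other side. A local description must distinguish the two operations, although the wave function does not. For two parties, this accounts for the entire cost of locality.

**Theorem 5.** For two sites with $d_A\ge d_B$, the least size of a local description, stable or not, is exactly
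$$(2D-2)+(d_B^2-1).$$

*Proof.* Theorem 2 with $F_B=\{A\}$ and $F_A=\emptyset$ achieves this size and is complete for every region.

Conversely, take $x\in M$ with $\psi(x)\propto\sum_{j=1}^{d_B}|j\rangle|j\rangle$. For a coupling $h$ on $B$, let $h'$ be its transpose, acting on the first $d_B$ basis vectors of $A$. Then $h\psi=h'\psi$, so
$$t_h=V_h(x)-V_{h'}(x)\in\ker d\psi .$$
The $X_B$-component of $t_h$ is $V_h(x)$. This is nonzero for $h\ne0$, because $h$ then moves the ray $\psi(x)$. The linear map $h\mapsto t_h$ is thus injective, and $\dim\ker d\psi\ge d_B^2-1$. Adding the rank $2D-2$ of $d\psi$ proves the bound. ∎

Two qubits therefore need nine parameters, where descriptors use fifteen. The protocol shows how the nine are used.

Let Alice's qubit forget Bob's. Bob holds the two-qubit pure state $\tau_B$, with six parameters. Alice holds her reduced state and a pruned descriptor made of $2\times2$ matrices, which adds three.

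The coupling $\sigma_y\otimes\sigma_x$, applied for time $\pi/4$, makes $\tau_B$ the Bell state $|\Phi^+\rangle$. Alice's pruned descriptor remains $(\sigma_x,\sigma_z)$. To encode bits $i$ and $j$, she applies $\sigma_z^i\sigma_x^j$, which gives
$$(\sigma_x,\sigma_z)\ \longrightarrow\ \big((-1)^i\sigma_x,\ (-1)^j\sigma_z\big).$$
Bob's description does not change. When the two qubits are brought together, (4) yields
$$\langle\sigma_x\otimes\sigma_x\rangle=(-1)^i,\qquad\langle\sigma_z\otimes\sigma_z\rangle=(-1)^j .$$
As in [2], the two bits travel in the two components of Alice's descriptor. Here those components are operators on a single qubit.

## 6 Conclusions

Locality, completeness and reversible Hamiltonian evolution do not require the full Deutsch–Hayden descriptors. Pruned descriptors and interaction-picture states have all three properties. They use far fewer parameters when there are a few large systems, or when only the connected regions of a tree are required. In exchange, they depend on the history of the Hamiltonian, and not only on the unitary it produces.

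Among stable descriptions, Theorem 1 determines the optimal size on every network up to a factor $O(k)$. For qubits with all regions required, descriptors are within a factor $64$ of optimal on every graph.

Without stability, the optimum is determined here exactly for two sites. It is determined up to a constant for the triangle of equal sites and for connected regions of qubit trees. Whether an unstable description can beat Theorem 4 on a ring of four or more sites remains open. Descriptions with irreversible or discontinuous updates fall outside Definition 1, and nothing is claimed about them.
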